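# Rectilinear link diameter in subquadratic time, and link radius faster than matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a rectilinear polygonal domain with $n$ vertices and any number of holes, we compute the exact rectilinear link diameter in $\tilde O(n^{2-1/17})$ time and the exact radius in $O(n^{2.147})$ time. The previous worst-case bounds were $O(n^2\log n)$ and $n^{\omega+o(1)}$, where $\omega\le 9/4$ is the matrix multiplication exponent. We also show that the radius, unlike the diameter, has no truly subquadratic algorithm under the Orthogonal Vectors hypothesis.

## 1. Introduction

Let $P$ be a closed, connected rectilinear polygonal domain with $n$ vertices and $h$ holes. Let $\operatorname{link}(p,q)$ be the least number of segments in a rectilinear path from $p$ to $q$ in $P$, and let $\operatorname{ecc}(p)=\max_q\operatorname{link}(p,q)$. The *diameter* of $P$ is $\max_p\operatorname{ecc}(p)$. The *radius* is $\min_p\operatorname{ecc}(p)$, and a point attaining it is a *center*. The notation $\tilde O$ hides factors polylogarithmic in $n$.

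### Previous results

Arseneva et al. [1] compute the diameter in $O(n^2\log n)$ time and the radius in $O(\min(n^\omega,\ n^2+nh\log h+\chi^2))$ time, where the parameter $\chi$ can be $\Theta(n^2)$. To my knowledge these are still the best worst-case bounds. With $\omega\le9/4$ [4], the radius bound is $n^{2.25+o(1)}$. They leave open whether either problem has a quadratic conditional lower bound.

Chan et al. [3] compute the diameter of the intersection graph of $n$ axis-parallel segments in general position in $\tilde O(n^{2-1/32})$ time. Applied to the graph used in [1], this determines the link diameter only up to an additive error of one. The exact value depends on distances between the *edges* of that graph, of which there can be $\Theta(n^2)$.

### New results

Our algorithms are deterministic and need no general position assumption.

**Theorem 1.** The diameter of $P$ can be computed in $\tilde O(n^{2-1/17})$ time.

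Let $\omega(1,k,1)$ be the exponent of multiplying an $n\times n^k$ matrix by an $n^k\times n$ matrix.

**Theorem 2.** For all $\gamma\in[0,1]$ and $\varepsilon>0$, the radius and a center of $P$ can be computed in time
$$O\big(n^{2+\gamma+\varepsilon}+n^{\omega(1,1-\gamma,1)+\varepsilon}\big).$$

This gives the following bounds.

- Uznański [5] proves $\omega(1,k,1)\le1+k+\frac1{4k}$ for $k\ge\frac12$. Taking $\gamma=(2-\sqrt2)/4$ gives time $O(n^{2.147})$.
- The older bounds $\omega(1,0.75,1)\le2.186210$ and $\omega(1,0.8,1)\le2.220929$ [6], with convexity, already give $O(n^{2.213})$.
- Splitting into square blocks gives $\omega(1,1-\gamma,1)\le2\gamma+(1-\gamma)\omega$. The resulting exponent is $2+\frac{\omega-2}{\omega-1}$, which is below $\omega$ whenever $\omega>2$.

**Theorem 3.** There is a constant $r$ such that, for every $\varepsilon>0$, deciding whether $P$ has radius at most $r$ in $O(n^{2-\varepsilon})$ time would refute the Orthogonal Vectors hypothesis, and hence the Strong Exponential Time Hypothesis [10].

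The domains constructed for Theorem 3 have collinear edges. The proof of Theorem 1 also improves the segment graph bound of [3] to $\tilde O(n^{2-1/17})$.

### Credit for techniques

Lemmas 4 and 5 reformulate the characterization in [1]. Lemma 8 extends the parity and $K_5$ argument of [3], using distance offsets as in Li and Parter [7]. Combining a low-diameter decomposition with distance patterns follows [2]. Searching from many nearby sources at once appears in [11]. Our light/heavy split resembles that of Yuster and Zwick [9].

## 2. Reduction to a graph problem

A *chord* is a maximal horizontal or vertical segment in $P$. Distinct parallel chords are disjoint.

Removing the horizontal chords that contain an edge of $P$ leaves $O(n)$ rectangles of the form $[x_1,x_2]\times(y_1,y_2)$. A plane sweep finds them in $O(n\log n)$ time. All horizontal chords in one such rectangle meet exactly the same vertical chords. Choose one representative chord per rectangle, and let each removed chord represent itself. Do the same vertically.

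Let $G$ be the intersection graph of the representatives. It is connected and bipartite, and has $O(n)$ vertices. We store only the segments. By symbolically extending and perturbing them, without changing $G$, we may assume that distinct segments share no endpoint coordinate.

Write $d$ for distance in $G$ and $N(x)$ for the neighborhood of $x$. The distance between vertex sets, in particular between edges, is the minimum distance between their members.

The two chords through a point $p\in P$ have adjacent representatives, which form an edge $e(p)$. Every edge of $G$ arises in this way.

**Lemma 4.** $\max\{2,\operatorname{link}(p,q)\}=\max\{2,\,1+d(e(p),e(q))\}$.

*Proof.* A path with $k$ links gives a walk with $k$ vertices from $e(p)$ to $e(q)$. Conversely, take such a walk with $k\ge2$ vertices. Replacing its first and last vertices by the corresponding chords through $p$ and $q$ gives a path with at most $k$ links. If $e(p)$ and $e(q)$ share a vertex, then $p$ and $q$ lie on one chord or in one rectangle, so two links suffice. ∎

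Call two edges *$t$-far* if they can be written as $ab$ and $zz'$ with $d(a,z)\ge t$ and $d(b,z')\ge t$.

**Lemma 5.** Edges $e,f$ are $t$-far if and only if $d(e,f)\ge t-1$.

*Proof.* If they are $t$-far, the other two distances between endpoints are at least $t-1$. Conversely, since $G$ is bipartite, one of the two ways of matching the endpoints gives two distances with the parity of $t$. If both are at least $t-1$, then both are at least $t$. ∎

Every point has eccentricity at least 2. For $r\ge2$, the lemmas show that $\operatorname{ecc}(p)\le r$ exactly when no edge is $(r+1)$-far from $e(p)$. By binary search, it suffices to solve the following problems for a fixed $t\ge3$.

- **(D)** Decide whether some pair of edges is $t$-far.
- **(R)** For every edge, decide whether some edge is $t$-far from it.

A *biclique* $(A,B)$ consists of a nonempty set $A$ of horizontal segments and a nonempty set $B$ of vertical segments, with all pairs in $A\times B$ adjacent. The next lemma is standard.

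**Lemma 6.** In $\tilde O(n)$ time one can cover the edges of $G$ by bicliques so that each vertex lies in $O(\log^2n)$ of them.

*Proof.* Replace coordinates by ranks, and split the range of each segment into $O(\log n)$ dyadic intervals. For dyadic intervals $I,J$, let $A$ contain the horizontal segments that use $I$ and have height in $J$. Let $B$ contain the vertical segments that use $J$ and have abscissa in $I$. Keep the pairs with both sides nonempty. ∎

Using this cover, breadth-first search (BFS) from any vertex set, in any induced subgraph, takes $\tilde O(n)$ time: expand each biclique once in each direction. We can also test in $\tilde O(n)$ time whether an edge joins two given vertex sets.

For a parameter $c$, call a biclique of the cover *light* if $|A|+|B|\le c$, and *heavy* otherwise. An edge is *light* if it lies in a light biclique. There are $\tilde O(nc)$ light edges and $\tilde O(n/c)$ heavy bicliques.

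## 3. The diameter

We run BFS from polynomially many sources at once. Only a few different sets of sources can occur during such a search, so their unions can be looked up in a dictionary.

### 3.1 Few distance patterns

A *probe* is a nonempty vertex set $g$ with two properties:

- Its members have pairwise distance at most 2.
- It is exactly the set of segments met by some axis-parallel segment $\sigma(g)$ whose supporting line avoids all segment endpoints.

The members of a probe are parallel. Every singleton is a probe. So is every nonempty set consisting of all segments crossing a subsegment of a vertex $x$: take $\sigma$ to be a slightly shifted copy of that subsegment.

**Lemma 7.** In $\tilde O(n)$ time one can construct a list of $\tilde O(n)$ probes that contains all singletons and all neighborhoods $N(x)$, and in which each non-singleton is specified as the union of two earlier probes.

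*Proof.* Sweep a vertical line. For each dyadic interval $J$, record the successive versions of the set of horizontal segments that meet the line and have height in $J$. An insertion or deletion creates $O(\log n)$ versions. Each is empty, a singleton, or the union of the current versions for the two halves of $J$.

For vertical $x$, the set $N(x)$ is a union of $O(\log n)$ versions with consecutive intervals. Form their partial unions in order. Keep only the nonempty sets used in building some $N(x)$. Each consists of all segments crossing a subsegment of $x$, so it is a probe. Treat horizontal $x$ symmetrically. ∎

**Lemma 8.** Let $\Gamma$ be a set of $k\ge1$ pairs $(s,\delta)$, where $s$ is a vertex and $\delta$ is an integer. As $g$ ranges over probes and $\ell$ over integers, there are only $O(k^4)$ distinct sets
$$\{(s,\delta)\in\Gamma:\ d(g,s)\le\delta+\ell\}.$$

*Proof.* At the cost of a factor of four, fix the orientation of $g$ and the parity of $\ell$. The parity of $d(g,s)$ now depends only on $s$. Decrease each $\delta$ by one if necessary so that $d(g,s)\equiv\delta+\ell\pmod2$. This changes no membership, and non-membership now implies $d(g,s)\ge\delta+\ell+2$.

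By the Sauer–Shelah lemma, it suffices to show that no five elements $(s_i,\delta_i)$ are shattered. Suppose they are. For each pair $\{i,j\}$, choose $(g_{ij},\ell_{ij})$ selecting exactly those two of the five elements. The ten segments $\sigma(g_{ij})$ are parallel, and after small shifts they are disjoint.

Fix a point on each $s_i$. Join the points on $s_i$ and $s_j$ by a curve that follows a shortest path from $s_i$ to $g_{ij}$, then $\sigma(g_{ij})$, then a shortest path from $g_{ij}$ to $s_j$. This draws $K_5$ in the plane. By the Hanani–Tutte theorem, the curves of two disjoint pairs meet.

Let $g,g'$ be the probes of these two curves. For any end $s$ of the first curve and any end $s'$ of the second, the membership and non-membership inequalities give
$$d(g,s')+d(g',s)\ge d(g,s)+d(g',s')+4. \tag{1}$$
Up to symmetry, the curves meet in one of two ways.

- A vertex of the $g$–$s$ path equals or is adjacent to a vertex of the $g'$–$s'$ path. Exchanging the tails of these paths increases their total length by at most 2.
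- The segment $\sigma(g)$ meets a vertex $x$ of the $g'$–$s'$ path. Then $x\in g$, so $d(g,s')\le d(x,s')$ and $d(g',s)\le d(g',x)+2+d(g,s)$.

In both cases the left side of (1) is at most $d(g,s)+d(g',s')+2$, a contradiction. ∎

### 3.2 Tables

Set
$$c=\lceil n^{1/17}\rceil,\qquad w=c^2,\qquad F(z)=\{s:d(s,z)\ge t\}.$$
Then $w^8=O(n)$ and $w^9=O(nc)$.

Let $S$ be a set of at most $2w$ vertices. A *table* for $S$ lists the distinct sets $F(z)\cap S$ as bit vectors, and stores for every vertex $z$ a pointer to its set. By Lemma 8, the list has $O(w^4)$ entries.

**Merging.** If $S$ is covered by $q$ sets whose tables are known, then its table can be built in $\tilde O(qn)$ time. Restrict each table to $S$, remove duplicates, and combine the tables one at a time. In each step, distinct pairs of pointers correspond to distinct traces of $F(z)$ on a subset of $S$. There are $O(w^4)$ such traces, so a step costs $\tilde O(n+w^5)=\tilde O(n)$.

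**Lemma 9.** If $|S|\le2w$ and all of $S$ is within distance $\rho\ge1$ of a given vertex $o$, then a table for $S$ can be built in $\tilde O(n\rho+w^9)$ time.

*Proof.* For each probe $g$ of Lemma 7 and each $\ell\ge0$, put
$$W(g,\ell)=\{s\in S:d(g,s)\le\ell\}.$$
We have $W(\{z\},0)=S\cap\{z\}$ and
$$W(g\cup g',\ell)=W(g,\ell)\cup W(g',\ell),$$
$$W(\{z\},\ell)=W(\{z\},0)\cup W(N(z),\ell-1)\qquad(\ell\ge1).$$

One BFS and one pass through the list give all values $d(g,o)$. The set $W(g,\ell)$ is empty if $\ell<d(g,o)-\rho$, and equals $S$ if $\ell\ge d(g,o)+\rho$. Only $\tilde O(n\rho)$ pairs $(g,\ell)$ remain. Evaluate them by increasing $\ell$, and in list order for each $\ell$.

By Lemma 8 with $\Gamma=S\times\{0\}$, only $O(w^4)$ distinct sets occur as operands or results. Give each an identifier when it first appears, and store every computed union in a dictionary indexed by pairs of identifiers. At most $O(w^8)$ unions are computed explicitly, in $\tilde O(w)$ time each. Every other union is an $O(\log n)$-time lookup.

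Finally, $F(z)\cap S=S\setminus W(\{z\},t-1)$. ∎

### 3.3 Pieces

**Lemma 10.** In $\tilde O(n^2/c)$ time one can partition the vertices into $O(n/c)$ *pieces* and *mark* $O(n/c)$ vertices so that:

1. each piece lies within distance $\rho=O(c\log n)$ of one of its vertices;
2. both ends of every edge between different pieces are marked.

*Proof.* We use standard ball growing. In the graph induced by the remaining vertices, let $B_i$ be the ball of radius $i$ around an arbitrary vertex. Take the least $i\ge1$ with $|B_{i+1}|\le(1+1/c)|B_{i-1}|$. Then $i=O(c\log n)$. Mark $B_{i+1}\setminus B_{i-1}$, remove $B_i$ as a piece, and repeat.

Both properties hold, and each step marks at most $|B_i|/c$ vertices. Since $G$ is connected, either there is one piece or every piece contains a marked vertex. Thus there are $O(n/c)$ steps, each using one BFS. ∎

Run BFS in $G$ from every marked vertex. This costs $\tilde O(n^2/c)$ and gives a table for each marked singleton. Call a piece *small* if it has at most $w$ vertices, and *large* otherwise.

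**Lemma 11.** Tables for all small pieces can be built in $\tilde O(n^2/c)$ total time.

*Proof.* Let $K$ be a small piece and $M$ its set of marked vertices. For $z\notin K$ and $u\in K$,
$$d(z,u)=\min_{s\in M}\big(d(z,s)+d(s,u)\big), \tag{2}$$
where $0\le d(s,u)\le2\rho$. Hence $F(z)\cap K$ is determined by which of the inequalities
$$d(z,s)\le\delta\qquad(s\in M,\ \ t-1-2\rho\le\delta\le t-1)$$
hold. By Lemma 8, there are $O((w\rho)^4)=\tilde O(w^6)$ such patterns.

Encode a pattern by the $|M|$ numbers $d(z,s)$, clipped to $[t-1-2\rho,\,t]$. Sort the vertices $z\notin K$ by these encodings in $\tilde O(n|M|)$ time. For one $z$ per pattern, evaluate (2) for all $u$ in $O(w^2)$ time. These evaluations cost $\tilde O(w^8)=\tilde O(n)$.

For $z\in K$, the distance $d(z,u)$ is the smaller of the right side of (2) and the distance in $G[K]$. This takes $O(w^3)$ further time. The cost for $K$ is thus $\tilde O(n(|M|+1))$, and summing over the pieces proves the lemma. ∎

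### 3.4 Proof of Theorem 1

**Items and batches.** Make the vertex set of each light biclique an *item*. Cut each side of each heavy biclique into as few *chunks* of size at most $c$ as possible, and make each chunk an item. There are $\tilde O(n/c)$ chunks, and every vertex lies in $O(\log^2n)$ items.

All unmarked vertices of a biclique $(A,B)$ lie in one piece. Indeed, if $a\in A$ is unmarked and lies in $K$, then $B\subseteq K$, and so every unmarked vertex of $A$ lies in $K$. The case of an unmarked vertex in $B$ is symmetric. We can therefore give each item a *home* piece containing all its unmarked vertices.

Sort the items by home. Cut this list into $\tilde O(n/w)$ *batches*, each of total size at most $2w$.

**Tables for batches.** The vertex set $S$ of a batch is covered by:

- its marked vertices;
- the small homes of its items;
- the sets $S\cap K$, for the large homes $K$ of its items.

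Items with the same home are consecutive, and there are $O(n/w)$ large pieces. So there are $\tilde O(n/w)$ sets of the third kind over all batches. Lemma 9 builds each of their tables in $\tilde O(nc)$ time, for a total of $\tilde O(n^2/c)$.

Over all batches there are $\tilde O(n/c)$ sets of the first two kinds, and their tables are known. Merging therefore produces the tables of all batches in $\tilde O(n^2/c)$ time.

**Solving (D).** An edge $f$ is $t$-far from some edge of a biclique $(A,B)$ exactly when, for one of the two orderings $(z,z')$ of $f$,
$$F(z)\cap A\ne\emptyset\quad\text{and}\quad F(z')\cap B\ne\emptyset. \tag{3}$$

First consider each heavy biclique $(A,B)$. Compute the sets $\{z:F(z)\cap A\neq\emptyset\}$ and $\{z':F(z')\cap B\neq\emptyset\}$ from the batch tables, in $O(w^5+n)$ time per chunk. Test in $\tilde O(n)$ time whether an edge joins these two sets. In $\tilde O(n^2/c)$ total time, this decides whether some $t$-far pair has an edge in a heavy biclique.

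It remains to consider pairs of light edges. For each batch, scan all $\tilde O(nc)$ ordered light edges $(z,z')$ and collect the distinct pairs of table pointers. There are $O(w^8)$ such pairs. For each pair, test (3) for all light bicliques of the batch in $O(w)$ time. The total cost is
$$\tilde O\!\left(\frac nw\,(nc+w^9)\right)=\tilde O(n^2/c).$$
This solves (D) in $\tilde O(n^{2-1/17})$ time. ∎

The argument applies to any connected intersection graph of axis-parallel segments in general position. Such a graph has diameter at least $t$ exactly when some batch table has a nonempty entry. This gives the stated improvement over [3].

## 4. The radius

We show that the members of a biclique side $A$ that are far from a given vertex can be described by $\tilde O(\sqrt{|A|})$ boxes in constant dimension.

A family of subsets of $[m]=\{1,\dots,m\}$ is *ABAB-free* if no two members $X,Y$ admit $a_1<a_2<a_3<a_4$ with $a_1,a_3\in X\setminus Y$ and $a_2,a_4\in Y\setminus X$. Such families are studied in [8].

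**Lemma 12.** Given an ABAB-free family of $O(n)$ subsets of $[m]$, where $m=O(n)$, one can compute in $\tilde O(nm)$ time:

- a function $y:[m]\to\mathbb Z$;
- for each member $X$, a partition of $[m]$ into $\tilde O(\sqrt m)$ intervals $I$, each with a threshold $\theta$ such that $X\cap I=\{a\in I:y(a)\ge\theta\}$.

*Proof.* Maintain a subfamily $\mathcal R$, initially empty. Partition $[m]$ into *classes* of elements that belong to the same members of $\mathcal R$. Define
$$\operatorname{err}(X)=\sum_{\text{classes }Q}\min\{|Q\cap X|,\ |Q\setminus X|\}.$$
Process the family once, adding $X$ to $\mathcal R$ if $\operatorname{err}(X)>\sqrt m$. Refining the classes never increases an error, and an added set has error zero. So at the end every error is at most $\sqrt m$.

Adding $X$ decreases $\sum_a\log_2|\operatorname{class}(a)|$ by at least $\operatorname{err}(X)$, because the class of each element on the smaller side of a split at least halves. Hence $|\mathcal R|\le\sqrt m\log_2m$. Define
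$$y(a)=|\{Y\in\mathcal R:a\in Y\}|.$$

Fix a member $X$. For each $Y\in\mathcal R$, ABAB-freeness lets us cut $[m]$ in at most two places so that, on every resulting interval, one of $X,Y$ contains the other. Make all these cuts. Also cut out, as singleton intervals, the at most $\sqrt m$ minority elements counted by $\operatorname{err}(X)$. This gives $\tilde O(\sqrt m)$ intervals.

Suppose $a\in X$ and $a'\notin X$ lie in the same interval $I$. Any $Y\in\mathcal R$ containing $a'$ must contain $X\cap I$, and so contains $a$. Neither $a$ nor $a'$ is a minority element, so they lie in different classes. Therefore $y(a)>y(a')$, and $I$ admits a threshold.

Admitting a threshold is inherited by subintervals. Thus a greedy left-to-right scan finds a partition with the fewest intervals. Computing the error, refining the classes and scanning take $\tilde O(m)$ time per member. ∎

**Lemma 13.** Let $v$ be a vertex and let $A\subseteq N(v)$ have size $m\ge1$. In $\tilde O(nm)$ time one can compute a map $\varphi_A:A\to\mathbb Z^5$ and, for every vertex $z$, a set $\mathcal B_A(z)$ of $\tilde O(\sqrt m)$ axis-parallel boxes such that, for all $a\in A$,
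$$d(a,z)\ge t\iff\varphi_A(a)\text{ lies in a box of }\mathcal B_A(z).$$

*Proof.* Assume $v$ is vertical, and identify $A$ with $[m]$ in order of height. We have $d(a,z)=d(v,z)\pm1$. If $d(v,z)\ge t+1$, use one box containing everything. If $d(v,z)\le t-2$, use no box.

Now fix $k\in\{t-1,t\}$, so $k\ge2$, and consider the vertices $z$ with $d(v,z)=k$. For these, $d(a,z)<t$ holds exactly when there is a shortest path
$$v,\ x_1=a,\ x_2,\ \dots,\ x_k=z.$$
The segment $x_2$ is vertical. Let $X^+(z)$ be the set of $a\in A$ admitting such a path with $x_2$ to the right of $v$. Define $X^-(z)$ likewise for the left.

We have $a\in X^+(z)$ exactly when $z$ is at distance $k-2$ from the set of neighbors of $a$ to the right of $v$, and similarly for $X^-(z)$. So $2m$ searches compute all these sets.

*Claim: the family $\{X^+(z):d(v,z)=k\}$ is ABAB-free.*

Let $a\in X^+(z)\setminus X^+(z')$ and $a'\in X^+(z')\setminus X^+(z)$, with witnessing paths $(x_i)$ and $(x'_j)$. Suppose the segments $x_i$ and $x'_j$ meet, where $i,j\ge1$. Their distances from $v$ are $i$ and $j$. So either $x_i=x'_j$ and $i=j\ge2$, or they are adjacent and $|i-j|=1$. By symmetry assume $i\le j$. Then
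$$v,\ x_1,\dots,x_i,\ x'_{i+1},\dots,x'_k$$
is a shortest path to $z'$. Its vertex after $a$ is $x_2$ or $x'_2$, both of which lie to the right of $v$. Thus $a\in X^+(z')$, a contradiction. Apart from $v$, the two witnessing paths are therefore disjoint in the plane.

Now suppose $a_1<a_2<a_3<a_4$ form a forbidden alternation for $X^+(z)$ and $X^+(z')$. The paths from $a_1$ and $a_3$ to $z$ give a curve from $v\cap a_1$ to $v\cap a_3$. This curve leaves $v$ to the right at both ends. It otherwise avoids $v$, since segments at distance at least 2 from $v$ do not meet $v$. Similarly, there is such a curve from $v\cap a_2$ to $v\cap a_4$. By the previous paragraph the two curves are disjoint. But the sphere cut open along $v$ is a disk, and their endpoints alternate on its boundary, so they must meet. This proves the claim.

The same argument applies to $X^-$. Apply Lemma 12 to the four families given by the two signs and the two values of $k$, and set
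$$\varphi_A(a)=\big(a,\ y^+_{t-1}(a),\ y^-_{t-1}(a),\ y^+_t(a),\ y^-_t(a)\big).$$
For $d(v,z)=k$, overlay the partitions for $X^+(z)$ and $X^-(z)$. On each resulting interval $I$, the elements with $d(a,z)\ge t$ are given by $a\in I$, $y_k^+(a)<\theta^+$ and $y_k^-(a)<\theta^-$. These conditions define one box. ∎

### Proof of Theorem 2

Let $c=\lceil n^\gamma\rceil$, and compute all vertex distances in $\tilde O(n^2)$ time. To solve (R), we look for the far partners of each edge in two steps.

**Partners in heavy bicliques.** Index the columns of two Boolean matrices $U,V$ by the heavy bicliques $(C,C')$, each taken in both orders. Set
$$U[a,(C,C')]=1\iff d(a,z)\ge t\text{ for some }z\in C,$$
$$V[b,(C,C')]=1\iff d(b,z')\ge t\text{ for some }z'\in C'.$$
These matrices have $O(n)$ rows and $\tilde O(n/c)$ columns, and take $\tilde O(n^2)$ time to fill. An edge $ab$ has a $t$-far partner in a heavy biclique exactly when $(UV^{\mathsf T})[a,b]>0$. The product takes $O(n^{\omega(1,1-\gamma,1)+\varepsilon})$ time.

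**Light partners.** Process every biclique $(A,B)$ of the cover. Each side lies in the neighborhood of a vertex of the other side, so Lemma 13 applies to both sides.

For each ordered light edge $(z,z')$, form all products of a box of $\mathcal B_A(z)$ with a box of $\mathcal B_B(z')$. This gives $\tilde O(nc\sqrt{|A||B|})$ boxes in dimension 10. An edge $ab\in A\times B$ has a light $t$-far partner exactly when the point $(\varphi_A(a),\varphi_B(b))$ lies in one of them.

In fixed dimension, a multilevel segment tree finds the covered points in time near-linear in the number of points and boxes. The cost for $(A,B)$ is therefore
$$\tilde O\big(n(|A|+|B|)+nc\sqrt{|A||B|}+|A||B|\big)=\tilde O\big(nc\,(|A|+|B|)\big).$$
By Lemma 6, these costs sum to $\tilde O(n^2c)$.

This solves (R) within the claimed time. Once the radius $r$ is known, take any edge with no $(r+1)$-far partner. The intersection point of its two chords is a center. ∎

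## 5. A quadratic lower bound for the radius

The Orthogonal Vectors hypothesis says that, for no $\varepsilon>0$, can one decide in $O(m^{2-\varepsilon}\operatorname{poly}(D))$ time whether two lists of at most $m$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each list.

Let the lists be $\alpha_2,\dots,\alpha_{m-1}$ and $\beta_2,\dots,\beta_{m-1}$, and assume $D\le m$. Add dummy zero vectors with indices $1$ and $m$. In our domain, a candidate center selects a pair $(\alpha_a,\beta_b)$, and a square $Q_k$ contains a point too far away exactly when $\alpha_a[k]=\beta_b[k]=1$.

### Construction

**Blocks and beams.** Put $L=2m+2$. For $k=1,\dots,D$, use local coordinates with origin $(4kL,4kL)$, and call the region $[-L,2L]^2$ *block $k$*. Put into $P$ the square $Q_k=[0,L]^2$ and, for $i=1,\dots,m$, two vertical strips:

- *left strip $i$:* $\ -2(m-i)-1\le x\le-2(m-i)$ and $y\le2i$;
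- *right strip $i$:* $\ L+2i-2\le x\le L+2i-1$ and $y\ge2i+\alpha_i[k]$.

Their far ends are fixed below. Fill the unit gap between consecutive left strips at the heights where both are present, and do the same for the right strips. This gives one *beam* going down and one going up.

Add two horizontal beams by the same construction, rotated a quarter turn about the center of $Q_k$ and with $\beta$ in place of $\alpha$. The four beams of a block are disjoint. Beams of different blocks may cross, but no beam enters another block.

**Buses.** Take a square containing all the blocks. Outside it, along each side, place a *bus* of $m$ parallel corridors of width 1, separated by unit gaps and numbered consecutively. The four buses are disjoint. Corridor $m$ is innermost in the bottom bus, and corridor $1$ is innermost in the top bus. The side buses are numbered as the quarter-turn images of these two.

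Strip $i$ of each beam ends at the outer wall of corridor $i$ of the bus it runs into. Thus left strip $i$ meets exactly the bottom corridors $a\ge i$, and right strip $i$ meets exactly the top corridors $a\le i$.

**Room and lanes.** A *lane* is a corridor of width 1 made of alternately horizontal and vertical *legs*, with consecutive legs overlapping in a unit square. Place a square *room* away from everything else. From each of its sides leaves a ribbon of $m$ parallel lanes, separated by unit gaps. Equally numbered lanes on opposite sides are aligned.

Route the four ribbons disjointly so that the last leg of lane $i$ is corridor $i$ of a bus. The left and right ribbons go to the two horizontal buses, and the other two ribbons go to the vertical buses. This takes $O(1)$ bends, because the two kinds of ribbon alternate both around the room and around the buses. The required order of lanes is obtained by choosing the end at which a ribbon enters its bus.

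Each lane has an odd number of legs. By adding zigzags, give all lanes the same constant number $\kappa$ of legs. Put $r=\kappa+2$.

**Tails.** Add four disjoint dead-end lanes, called *tails*, each with $r-1$ legs. The first leg of one tail runs across the first legs of exactly the lanes $2,\dots,m$ of the left ribbon. The first leg of a second tail runs across those of exactly the lanes $1,\dots,m-1$. The other two tails do the same for the upper ribbon. The tails meet nothing else.

The domain has $O(mD+D^2)=O(mD)$ vertices and can be constructed in $\tilde O(mD)$ time.

### Proof of Theorem 3

We use the fact that a path traversing a lane needs a separate link along each of its legs.

**Step 1: the candidate centers.** From a point outside a tail, reaching the tip of that tail takes at least $r$ links. Exactly $r$ suffice only if the point lies on a chord running along one of the first legs that the tail crosses.

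A point in a tail of the left ribbon fails this condition for the tails of the upper ribbon, and vice versa. Hence any $p$ with $\operatorname{ecc}(p)\le r$ satisfies it for all four tails. Such a point lies in the room, aligned horizontally with lane $a$ and vertically with lane $b$, for some $1<a,b<m$. Fix any point $p$ of this form.

**Step 2: points outside the squares $Q_k$.** All points of the room and of the tails are within $r$ links of $p$. After one link inside the room, we can enter any lane and run along its last leg with link $\kappa+1$. Every point of a beam is joined to some bus corridor by one link. So every point of a lane or beam is within $\kappa+2=r$ links of $p$.

**Step 3: points of $Q_k$.** Let $q=(x,y)\in Q_k$ in local coordinates. Call its row *dark* if
$$2a<y<2a+\alpha_a[k].$$
Define a *dark column* by the rotated condition with $\beta_b[k]$. We claim that $\operatorname{link}(p,q)>r$ exactly when both the row and the column of $q$ are dark.

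From $p$, link $\kappa$ can run along corridor $a$ of either horizontal bus. If $y\le2a$, continue along left strip $a$ and then horizontally to $q$. If $y\ge2a+\alpha_a[k]$, use right strip $a$ instead. Both routes have at most $r$ links. The same argument applies if the column is not dark.

Now suppose both are dark and that some path from $p$ to $q$ has at most $r$ links. The point $q$ is interior to $Q_k$, so both chords through it stay in block $k$. The path must traverse a lane, and its link along the last leg of that lane meets neither of these chords. Hence links $1,\dots,\kappa$ run along the $\kappa$ legs, and exactly two more links follow.

By symmetry, assume the first link is horizontal. Then the lane has number $a$, and link $\kappa+1$ is a vertical segment from corridor $a$ of a horizontal bus to the row of $q$. It runs along a beam of block $k$.

This link does not lie on $x=0$ or $x=L$, because those chords meet only corridor $m$ and corridor $1$, respectively. Any other vertical chord of these beams that meets bottom corridor $a$ rises to height at most $2a$. Any that meets top corridor $a$ descends no lower than $2a+\alpha_a[k]$. Neither kind reaches a dark row. This contradiction proves the claim.

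**Conclusion.** The square $Q_k$ contains a point with a dark row and a dark column exactly when $\alpha_a[k]=\beta_b[k]=1$. Thus $\operatorname{ecc}(p)\le r$ exactly when $\alpha_a$ and $\beta_b$ are orthogonal. By Step 1, the radius is at most $r$ exactly when the input contains an orthogonal pair. An $O(n^{2-\varepsilon})$-time algorithm, with $0<\varepsilon<1$, would therefore solve Orthogonal Vectors in $O((mD)^{2-\varepsilon})$ time. ∎

Whether the radius can be computed in $n^{2+o(1)}$ time remains open.
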